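\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{convthm}{Converse Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}\def\fe{\mathfrak e}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fk{\mathfrak k}\def\fl{\mathfrak l}
\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fp{\mathfrak p}\def\fq{\mathfrak q}
\def\fs{\mathfrak s}\def\fu{\mathfrak u}\def\fv{\mathfrak v}\def\fH{\mathfrak H}
\def\faq{\fa_{\rm q}}\def\fah{\fa_{\rm h}}\def\prq{{\rm pr}_{\rm q}}
\def\HP{\fH_P}\def\HPq{\fH_{P,{\rm q}}}
\def\R{\mathbb R}\def\cS{\mathcal S}\def\cO{\mathcal O}
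\def\Ad{{\rm Ad}}\def\ad{{\rm ad}}\def\Lie{{\rm Lie}}\def\conv{{\rm conv}}
\def\ga{\alpha}\def\gS{\Sigma}
\def\inp#1#2{\langle #1,#2\rangle}

\begin{document}
\title{Convexity theorems for hyperpolar subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a real reductive group with maximal compact subgroup $K$. We extend the convexity theorem of B\u alibanu and van den Ban from symmetric subgroups to all closed connected subgroups $H$, reductive or not, that act hyperpolarly on $K\backslash G$. Every Iwasawa projection of every coset of $H$ is an explicitly given convex polyhedron. Conversely, polyhedrality forces $H$ to be hyperpolar if $H$ is a non-trivial reductive subgroup of a simple group of higher rank, or if $G/H$ is a quasi-affine real spherical space.
\end{abstract}

\section{Introduction}

The subject of this paper is the image of a coset $aH$ under an Iwasawa projection of a real reductive group $G$. For $H$ maximal compact this image is described by Kostant's nonlinear convexity theorem \cite{Kos}. For $H$ symmetric it is described by van den Ban \cite{Ban} and, for a larger family of parabolic subgroups, by B\u alibanu and van den Ban \cite{BB}. We remove the involution from their theorem, and show that in two natural settings the resulting class of subgroups cannot be enlarged.

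Let $G$ be of the Harish-Chandra class, $\theta$ a Cartan involution, $K=G^\theta$, and $\fg=\fk\oplus\fp$ the Cartan decomposition. We fix an $\Ad(G)$- and $\theta$-invariant symmetric bilinear form $B$ such that $\inp UV:=-B(U,\theta V)$ is positive definite. Then $G$ acts from the right on the Riemannian symmetric space $X=K\backslash G$, whose origin we denote by $o$.

A minimal parabolic subgroup $P$ has a unique Langlands decomposition $P=MAN$ with $\fa\subseteq\fp$. Its Iwasawa projection $\HP:G\to\fa$ is given by $g\in K\exp\HP(g)N$. We write $\gS(P)$ for the set of roots of $\fa$ in $\fn$. For a root $\ga$, let $T_\ga\in\fa$ be the vector with $\inp{T_\ga}{\cdot}=\ga$, and let $U_\ga$ denote the component of $U\in\fg$ in $\fg_\ga$.

Throughout, $H$ is a closed connected subgroup of $G$, and $\fq$ is the annihilator of $\fh$ with respect to $B$. In general $\fh\cap\fq\neq0$.

\begin{defi}\label{d:hyp}
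The group $H$ is hyperpolar if some flat of $X$, called a section, meets all $H$-orbits, and always orthogonally. Equivalently, after $H$ is replaced by a conjugate, there is an abelian subspace $\fb\subseteq\fp\cap\fq$ with
\begin{equation}\label{e:KBH}
G=K\exp(\fb)H.
\end{equation}
If in addition $KH\cap\exp\fb=\{e\}$, we call $(H,\fb)$ a standard pair and put
$$W:=N_{K\cap H}(\fb)/Z_{K\cap H}(\fb).$$
\end{defi}

Every hyperpolar subgroup has a conjugate which belongs to a standard pair, see Lemma \ref{l:base}. Connected symmetric subgroups are hyperpolar. So are the groups $A'N$ with $A'\subseteq A$ connected, all groups having a hypersurface orbit in $X$ (classified in \cite{SS}), and the solvable groups of \cite{BDT}. The class is closed under products and under the passage from a subgroup $H_L$ of the Levi component of a parabolic subgroup $LU$ to $H_LU$, cf.\ \cite{DV}. For reductive algebraic $H$ and irreducible $X$, Kollross \cite{Kol} showed that a hyperpolar action with $\dim\fb>1$ has the orbits of a symmetric subgroup. The gain in generality therefore lies mainly with non-reductive groups.

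For a minimal parabolic subgroup $P$, let $\fah$ be the image of $\fh\cap\Lie(P)$ under the projection onto $\fa$ along $\fm+\fn$. Let $\faq$ be its orthocomplement in $\fa$, let $\prq:\fp\to\faq$ be the orthogonal projection, and put $\HPq:=\prq\circ\HP$.

\begin{remark}\label{r:red}
We have $\HP(gH)=\HPq(gH)+\fah$. Moreover, if $g'=kan$, then
$$\HP(gHg')=\Ad(k)^{-1}\fH_{g'Pg'^{-1}}(gH)+\log a.$$
So for a standard pair all sets $\HP(gHg')$ are known once $\HPq(aH)$ is known for all $a\in\exp\fb$ and one $P$ in each $H$-conjugacy class.
\end{remark}

\begin{defi}\label{d:cone}
Let $(H,\fb)$ be a standard pair. We call $P$ adapted if $\faq\subseteq\fb$. For such $P$ we define $\Gamma(P):=\{Q_P(U):U\in\fh\}$, where
$$
Q_P(U):=\sum_{\ga\in\gS(P)}\inp{U_{-\ga}-\theta U_\ga}{U_{-\ga}}\;\prq T_\ga .
$$
\end{defi}

By a convex polyhedron we mean a finite intersection of closed half-spaces.

\begin{mainthm}
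Let $(H,\fb)$ be a standard pair. Every minimal parabolic subgroup of $G$ is $H$-conjugate to an adapted one. If $P$ is adapted, then $\Gamma(P)$ is the convex cone generated by a subset of $\{\prq T_\ga:\ga\in\gS(P)\}$, and for all $a\in\exp\fb$,
$$
\HPq(aH)=\prq\,\conv(W\cdot\log a)+\Gamma(P).
$$
In particular, $\HP(gHg')$ is a convex polyhedron for every hyperpolar subgroup $H$, every minimal parabolic subgroup $P$ and all $g,g'\in G$.
\end{mainthm}

For $H$ symmetric and $\faq=\fb$ this is the main theorem of \cite{BB}; the two cones are compared in Appendix \ref{a:cases}. For $H=\theta N$ it is the description of $\HP(\theta N)$ which goes back to Gindikin and Karpelevi\v c \cite{GK}. Our second result concerns the necessity of the hypothesis.

\begin{convthm}
Let $G$ be connected and semisimple, and assume one of the following.
\begin{enumerate}[\rm(a)]
\item The algebra $\fg$ is simple of real rank at least two, and $\fh$ is non-zero and stable under a Cartan involution.
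\item The groups $H\subseteq G$ are the identity components of the groups of real points of connected linear algebraic groups ${\bf H}\subseteq{\bf G}$ over $\R$, the variety ${\bf G}/{\bf H}$ is quasi-affine, and $H$ has an open orbit on $G/P$.
\end{enumerate}
Then the sets $\HP(gHg')$, for $g,g'\in G$, are all convex polyhedra if and only if $H$ is hyperpolar.
\end{convthm}

Some assumption is needed here: in real rank one, every compact connected $H$ has intervals as images. We do not know whether quasi-affinity can be dropped from (b).

The proofs in \cite{Ban} and \cite{BB} rest on two facts: $\HPq$ is proper on $H/H\cap P$, and its image contains no line. Both fail for hyperpolar subgroups, see Appendix \ref{a:cases}. We therefore argue along different lines. No classification of hyperpolar subgroups is used.

Section \ref{s:structure} supplies a substitute for the involution: $\fh$ is Lagrangian modulo the centralizer of any element of $\fb$. This leads to the existence of adapted parabolic subgroups, which for symmetric $H$ is due to Matsuki \cite{Mat} and Rossmann \cite{Ros}. In Section \ref{s:cone} we estimate the components $\inp Y{\HP}$ for dominant $Y$ and describe $\Gamma(P)$. Section \ref{s:rankone} compares the components attached to neighbouring chambers. With this comparison, the inclusion `$\subseteq$' is proved in Section \ref{s:incl} by induction along a gallery.

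In Section \ref{s:scaling} the same induction shows that the compactly supported cohomology of the fibre of $\HPq|_{aH}$ over $\eta$ is unchanged when $\eta$ and $\log a$ are scaled simultaneously. This takes the place of properness. It reduces the inclusion `$\supseteq$' to a computation near the origin, which is made in Section \ref{s:proof}. The Converse Theorem is proved in Section \ref{s:converse}.

Kostant's linear theorem has long been known to be a statement about orthogonal sections, see Dadok \cite{Dad}, Terng \cite{Ter} and, more recently, Mendes \cite{Men}. The Main Theorem is a nonlinear counterpart. A symplectic approach to \cite{Ban} is given in \cite{FO}. Our use of distance functions goes back to Bott and Samelson \cite{BS}, and reduction to rank one to \cite{GK} and \cite{Kos}. The passage from half-spaces to fibres in Section \ref{s:scaling} is an elementary form of the inversion of the Fourier--Sato transform \cite[Ch.~III]{KS}.

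\section{Some structure theory for hyperpolar subgroups}\label{s:structure}

\subsection{Sections}

For $x=Kg$ we put $\fk_x=\Ad(g)^{-1}\fk$ and $\fp_x=\Ad(g)^{-1}\fp\simeq T_xX$. The elements of the spaces $\fp_x$ are called hyperbolic. The normal space of $xH$ at $x$ is $\nu_x:=\fp_x\cap\fq$. Every point is joined to the closed orbit $xH$ by a shortest geodesic, so
\begin{equation}\label{e:normal}
X=x\exp(\nu_x)H.
\end{equation}
In particular, if $\nu_x$ is abelian, then $x\exp\nu_x$ is a section.

Now assume (\ref{e:KBH}), and put $\cS=o\exp\fb$. For $x\in\cS$, let $H(x)$ be the identity component of the isotropy group of $x$ in $H$, and let $W_x=N_{H(x)}(\fb)/Z_{H(x)}(\fb)$. We quote the following facts.
\begin{enumerate}[(P1)]
\item The representation of $H(x)$ on $\nu_x$ is polar with section $\fb$; that is, $\fb$ meets all orbits, orthogonally \cite[Thm.~4.6]{PT}.
\item A polar representation of a compact connected group has the orbits of the isotropy representation of a Riemannian symmetric space \cite{Dad}. Consequently $W_x$ is a finite reflection group. The orbit of $v\in\fb$ meets $\fb$ in $W_xv$, it projects orthogonally onto $\conv(W_xv)$ by \cite{Kos}, and its dimension is not maximal if $v$ lies on a mirror of $W_x$. Finally, if $v,v'\in\nu_x$ and $v'$ is normal to the orbit at $v$, then $v$ and $v'$ are simultaneously conjugate into $\fb$.
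\end{enumerate}
By the assertion on projections, a vector of $\fb$ fixed by $W_x$ is fixed by $H(x)$. From (P1) we obtain:
\begin{equation}\label{e:move}
\text{for $x\in X$ and $Y\in\nu_x$ there is $h\in H$ with $xh\in\cS$ and $\Ad(h)^{-1}Y\in\fb$.}
\end{equation}
We call $x\in\cS$ regular if $\nu_x=\fb$, and singular otherwise. Regular points exist, by Sard's theorem. The point $o\exp v$ is singular if and only if $\fk+\fb+e^{\ad v}\fh\ne\fg$. This means the vanishing of finitely many exponential sums with real exponents. Hence a line in $\cS$ with infinitely many singular points consists of singular points.

\begin{lemma}\label{l:base}
There is $x\in\cS$ with $xH\cap\cS=\{x\}$. If $o$ has this property, then $K\cap H$ is connected, it contains the isotropy groups in $H$ of all points of $\cS$, and
$$o\exp(v)H\cap\cS=o\exp(Wv)\qquad(v\in\fb).$$
\end{lemma}

\begin{proof}
Each $W_x$ acts on $\cS$ by Euclidean motions fixing $x$. Its mirrors consist of singular points, because at such points the isotropy algebra does not centralize $\fb$. Let $W'$ be the group generated by all $W_x$. Its elements are induced by elements of $H$, so it preserves the singular set. Its group of linear parts is finite, since $\Ad(G)v\cap\fb$ is finite for every $v$.

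Suppose that $W'$ contains the translation by some $v\neq0$. Then every line in the direction $v$ through a singular point is singular. As regular points exist, all mirrors are parallel to $v$. Hence $W'$ preserves the function $\inp v\cdot$, which is absurd. So $W'$ is finite and has a fixed point. Conversely, a point $x$ with $xH\cap\cS=\{x\}$ is fixed by $W'$. It therefore suffices to prove the conclusions about $o$ under the assumption that $W'$ fixes $o$.

Let $x=o\exp v\in\cS$. Then $W_x$ fixes $v$, so $H(x)$ fixes $v$ and $o$. Consider the normal exponential map of $oH$. The image of its differential at $(o,v)$ contains $T_x(xH)$ and $\fb$ and is $H(x)$-invariant. By (P1) it is all of $T_xX$. By equivariance, $oH$ has no focal points. Thus for $y\in X$ all critical points of the proper function $d(y,\cdot)^2$ on the connected manifold $oH$ are non-degenerate minima, and so there is exactly one. Hence the normal exponential map is a diffeomorphism.

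It follows that $oH$ is simply connected, so $K\cap H$ is connected. If $o\exp(v)h=o\exp v'$ with $v,v'\in\fb$ and $h\in H$, then $h\in K$ and $\Ad(h)v'=v$. Now apply (P2).
\end{proof}

Until the end of Section \ref{s:proof}, $(H,\fb)$ is a standard pair.

\subsection{Centralizers}

For hyperbolic $Y$, let $G_Y$ be the centralizer of $Y$, and $H_Y$ the identity component of $H\cap G_Y$.

\begin{lemma}\label{l:cent}
Let $Y\in\fq$ be hyperbolic.
\begin{enumerate}[\rm(a)]
\item The image of $\fh$ in $\fg/\fg_Y$ is Lagrangian for the form $B(Y,[\cdot,\cdot])$. Equivalently, $\fq\cap[Y,\fg]=[Y,\fh]$.
\item If $Y\in\fb$, then $(H_Y,\fb)$ is a standard pair in $G_Y$.
\item A hyperbolic element of $\fg_Y$ which annihilates $\fh_Y$ belongs to $\fq$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{e:move}) we may assume $Y\in\fb$. Let $x\in\cS$ be regular, so that $\fg=\fh+\fk_x+\fb$. The images of $\fh$ and $\fk_x$ in the symplectic space $\fg/\fg_Y$ are isotropic and span it. Hence they are complementary Lagrangians, which gives (a).

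Let $V\in\fp_x\cap\fg_Y$ be orthogonal to $\fb$, and write $V=U+U'$ with $U\in\fh$ and $U'\in\fk_x$. The image of $U$ lies in both Lagrangians, so $U\in\fh_Y$. Thus $\fb$ is the normal space of $xH_Y$ in $oG_Y$, and (b) follows from (\ref{e:normal}). Finally, by (b) and (\ref{e:move}), an element as in (c) lies in $\Ad(H_Y)\fb\subseteq\fq$.
\end{proof}

Assertions (a) and (c) are invariant under conjugation, so they hold for every hyperpolar subgroup.

\subsection{Adapted parabolic subgroups}

An element of a subspace $\fc\subseteq\fa$ is called generic in $\fc$ if every root vanishing on it vanishes on $\fc$.

\begin{prop}\label{p:adapted}
Let $P=MAN$ be a minimal parabolic subgroup.
\begin{enumerate}[\rm(a)]
\item There is $n\in N$ such that $\fh^*:=\Ad(n)\fh$ satisfies
$$B(\faq,\fh^*)=0,\qquad \fah\subseteq\fh^*+\fm,\qquad[\fah,\fh^*]\subseteq\fh^*.$$
This holds for every hyperpolar subgroup $H$.
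\item The group $P$ is $H$-conjugate to an adapted parabolic subgroup.
\item If $P$ is adapted, then in {\rm(a)} one can choose $n$ to centralize $\faq$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Conjugating $H$ by $N$ changes neither $\fah$ nor $\faq$. Choose $Y_1\in\fah$ separating the weights of $\fah$ in $\fg$, and choose $U\in\fh\cap(Y_1+\fm+\fn)$. After conjugation by $N$ we may assume that $U$ commutes with $Y_1$. Then $\ad\,Y_1$ is the hyperbolic part of $\ad\,U$, hence preserves $\fh$. So $\fah$ normalizes $\fh$ and $\fq$.

The annihilator of $\fh\cap\Lie(P)$ is $\fq+\fn$, and it contains $\faq$. Taking components of $\fah$-weight zero, we find
\begin{equation}\label{e:n0}
\faq\subseteq\fq+\fn^0,
\end{equation}
where $\fn^0$ is the centralizer of $\fah$ in $\fn$. Let $Y$ be generic in $\faq$. Then $\ad\,Y$ is invertible on $\fn^0$, so $Y+\fn^0=\Ad(\exp\fn^0)Y$. After a further conjugation, by an element of $\exp\fn^0$, we have $Y\in\fq$. Since $\fn^0\subseteq[Y,\fg]$ annihilates $\fh_Y$, so does $\faq$, by (\ref{e:n0}). Lemma \ref{l:cent}(c) gives $\faq\subseteq\fq$.

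The zero weight space of $\fah$ in $\fh_Y$ is $\fh\cap(\fm+\fa)$. An element of $\fa$ annihilating it annihilates $\fh_Y$, hence lies in $\fq$, hence in $\faq$. Therefore $\fh\cap(\fm+\fa)$ projects onto $\fah$.

(b) Let $n$ be as in (a) and $Y$ generic in $\faq$. By (\ref{e:move}) there is $h\in H$ with $Z:=\Ad(hn^{-1})Y\in\fb$. The space $\fc=\Ad(hn^{-1})\faq$ lies in $\fq$ and is central in $\fg_Z$. By Lemma \ref{l:cent}(b) each of its elements is $H_Z$-conjugate into $\fb$, so $\fc\subseteq\fb$. Thus $\fc$ is contained in $\fp\cap\Lie(hPh^{-1})$ and annihilates $\fh$. For dimensional reasons it is the space $\faq$ attached to $hPh^{-1}$.

(c) Apply (a) to $G_Y$, $H_Y$ and $P\cap G_Y$, with $Y$ generic in $\faq$. This gives $n\in N\cap G_Y$ and a decomposition $\fa=\fah'\oplus\faq'$ with $\fah'\subseteq\fah$. By Lemma \ref{l:cent}(c) we have $\Ad(n)^{-1}\faq'\subseteq\fq$, whence $\faq'\subseteq\faq$. So the two decompositions agree, and the first two properties in (a) hold. The third follows from the second by taking hyperbolic parts.
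\end{proof}

\begin{cor}\label{c:adapted}
Let $P$ be adapted. For $Y\in\faq$ the group $P\cap G_Y$ is adapted for $(H_Y,\fb)$. If $\ga$ is a simple root with $\ga|_{\faq}\ne0$, then $s_\ga(P)$ is adapted. In both cases $\faq$ is unchanged.
\end{cor}

\begin{proof}
With $n$ as in (c), both groups contain $n^{-1}MAn$ and have $n$ in their unipotent radical. So $\fah$ does not decrease. It does not increase, because $\faq\subseteq\fq$.
\end{proof}

\section{Components of the Iwasawa map and the cone}\label{s:cone}

For $Y\in\fa$ we put $F_Y=F_Y^P:=\inp Y{\HP(\cdot)}$, and view it as a function on $G$ or on $X$. Let $E_\fk$ and $E_\fn$ be the projections belonging to $\fg=\fk\oplus\fa\oplus\fn$. By \cite{DKV}, see also \cite[Sections 5 and 7]{BB}, at $s=t=0$ we have
\begin{equation}\label{e:der}
\begin{split}
\partial_tF_Y(kan\exp tU)&=B(U,\Ad(n)^{-1}Y),\\
\partial_s\partial_tF_Y(\exp sU\exp tV)&=B([Y,U],E_\fk V).
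\end{split}
\end{equation}
For $U=V$ the second expression equals $\sum_{\ga\in\gS(P)}\ga(Y)\inp{U_{-\ga}-\theta U_\ga}{U_{-\ga}}$.

Let $P$ be adapted. For $Y\in\faq$ it follows that $F_Y|_H$ is critical at $e$, with Hessian $\inp Y{Q_P(\cdot)}$.

We write $l(P,Y)$ for the number of $\ga\in\gS(P)$ with $\ga(Y)<0$, and call $Y$ dominant if $l(P,Y)=0$. For a dominant unit vector $Y$, the function $F_Y$ is a Busemann function. It is the decreasing limit
\begin{equation}\label{e:bus}
F_Y(x)=\lim_{j\to\infty}\big(d(x,o\exp(-jY))-j\big).
\end{equation}

\begin{lemma}\label{l:dom}
Let $v,v'\in\fb$.
\begin{enumerate}[\rm(a)]
\item Every critical value of the function $h\mapsto d(o\exp(v)h,o\exp v')^2$ on $H$ is of the form $|wv-v'|^2$ with $w\in W$.
\item If $Y\in\faq$ is dominant, then $F_Y\ge\min_{w\in W}\inp Y{wv}$ on $\exp(v)H$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a critical point, the segment joining the two points is normal to the orbit. By (\ref{e:move}) an element of $H$ moves it into $\cS$. By Lemma \ref{l:base} its end points then lie in $o\exp(Wv)$ and $o\exp(Wv')$. This proves (a). The function in (a) attains its minimum, so (b) follows from (\ref{e:bus}).
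\end{proof}

For a line $\ell\subseteq\faq$, let $\fg(\ell)$ be the sum of the root spaces $\fg_\ga$ for which $\prq T_\ga$ spans $\ell$. Then $\fg=\fg^0\oplus\bigoplus_\ell\fg(\ell)$, where $\fg^0$ is the centralizer of $\faq$. Let $\fh(\ell)$ be the projection of $\fh\cap(\fg^0+\fg(\ell))$ to $\fg(\ell)$.

\begin{lemma}\label{l:cone}
The projection of $\fh$ to $\bigoplus_\ell\fg(\ell)$ equals $\bigoplus_\ell\fh(\ell)$. The set $\Gamma(P)$ is the convex cone generated by a subset of $\{\prq T_\ga:\ga\in\gS(P)\}$.
\end{lemma}

\begin{proof}
We have $\fg^0+\fg(\ell)=\fg_{Y_\ell}$, with $Y_\ell$ generic in the orthocomplement of $\ell$ in $\faq$. Apply Lemma \ref{l:cent}(a) to a generic element of $\faq$, both in $G$ and in the groups $G_{Y_\ell}$. It shows that $\fh(\ell)$ has half the dimension of $\fg(\ell)$, and that the projection of $\fh$ has half the dimension of $\bigoplus_\ell\fg(\ell)$. The first assertion follows.

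If $U$ has components $U_\ell\in\fg(\ell)$, then $Q_P(U)=\sum_\ell Q_P(U_\ell)$ and $Q_P(U_\ell)\in\ell$. So $\Gamma(P)$ is the sum of the sets $Q_P(\fh(\ell))$, each of which is $\{0\}$, a half-line or $\ell$. Suppose that all vectors $\prq T_\ga\in\ell$ with $\ga\in\gS(P)$ lie in one half-line $\R_{\ge0}Y\subset\ell$. Then $Y$ is dominant for $P\cap G_{Y_\ell}$, so $F_Y\ge0$ on $H_{Y_\ell}$ by Lemma \ref{l:dom}(b). Hence $Q_P(\fh(\ell))\subseteq\R_{\ge0}Y$. This proves the second assertion.
\end{proof}

\section{Reduction to real rank one}\label{s:rankone}

In this section $P$ is adapted, $Y\in\faq$, and $\ga$ is a simple root with $\ga(Y)<0$. Let $L=M_RA_R$ be the centralizer of $\ker\ga$, where $A_R=\exp(\ker\ga)$, and let $R=LN_R$ be the parabolic subgroup $LP$. Put $N_\ga=N\cap L$, $\bar N_\ga=\theta N_\ga$ and $P'=s_\ga(P)=MA\bar N_\ga N_R$. We denote by $H_R$ the image of $H\cap R$ in $L\simeq R/N_R$.

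Let $Z=T_\ga/|T_\ga|$, and write $Y=Y_0-\kappa Z$ with $Y_0\in\ker\ga$ and $\kappa>0$. The group $R$ acts on the rank one symmetric space $X_1=X/A_RN_R$. The functions $\beta=F^P_Z$ and $\beta'=F^{P'}_{-Z}$ factor through $X_1$. There they are Busemann functions, centred at the ends $\xi$ and $\xi'$ of the geodesic $o\exp\R Z$. The function $\lambda=F^P_{Y_0}=F^{P'}_{Y_0}$ is right $M_RN_R$-invariant. We shall compare the three right $MN_R$-invariant functions
$$
F:=F^P_Y=\lambda-\kappa\beta,\qquad F':=F_Y^{P'}=\lambda+\kappa\beta',\qquad F'':=F^P_{s_\ga Y}=\lambda+\kappa\beta.
$$
Note that $l(P',Y)=l(P,s_\ga Y)<l(P,Y)$.

\begin{lemma}\label{l:min}
For $g\in G$, the function $n\mapsto F'(gn)$ on $N_\ga$ has exactly one critical point. At this point $gn$ projects into the geodesic $o\exp\R Z\subset X_1$, and the function attains its minimum, which is $F(g)$. Its non-empty open sublevel sets are homeomorphic to $N_\ga$.
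\end{lemma}

\begin{proof}
Put $a_s=\exp sZ$, and write the image of $g$ in $X_1$ as $oa_sn_1$ with $n_1\in N_\ga$. Then $s=\beta(g)$ and $\beta'(gn)=\beta'(a_sn_1na_{-s})-s$. By \cite[Thm.~IX.3.8]{Hel} there are constants $c_i>0$ such that
$$\beta'(\exp(U+V))=c_0\log\big((1+c_1|U|^2)^2+c_2|V|^2\big)\qquad(U\in\fg_\ga,\ V\in\fg_{2\ga}).$$
All assertions follow.
\end{proof}

\begin{lemma}\label{l:cartan}
Let $\fs\subseteq\fl$ be a subalgebra with $B(Y,\fs)=0$. If $\fs\cap\fn_\ga\ne0$, then $\fs\subseteq\fm+\fa+\fn_\ga$. The same holds with $\bar\fn_\ga$ in place of $\fn_\ga$.
\end{lemma}

\begin{proof}
Grade $\fl$ by $\ad\,Z$. The lowest components of the elements of $\fs$ span a graded subalgebra $\fu_-\oplus\fs_0\oplus\fu_+$ which annihilates $Y$ and has $\fu_+\ne0$. We must show that $\fu_-=0$.

From $B(Y,[\fu_+,\fu_-])=0$ we get $B(\fu_+,\fu_-)=0$. So $\fu_\pm$ lie in the kernel of $B$ on the graded subalgebra. This kernel is an ideal, hence $B$ vanishes on the algebra $\fu$ generated by $\fu_\pm$. On the simple algebra generated by $\fn_\ga$ and $\bar\fn_\ga$, the form $B$ is a multiple of the Killing form. By Cartan's criterion $\fu$ is solvable, and by Lie's theorem it consists of nilpotent elements. Therefore $\fu$ fixes a point of $\partial X_1$. But a non-zero element of $\fn_\ga$ fixes only $\xi$, and one of $\bar\fn_\ga$ only $\xi'$. So $\fu_-=0$.
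\end{proof}

\begin{prop}\label{p:cases}
One of the following holds.
\begin{enumerate}[\rm(I)]
\item $N_\ga\subseteq H_RM$.
\item $\bar N_\ga\subseteq H_RM$.
\item We have $Z\in\faq$, and there is $n_0\in N_R$ such that the identity component $H'$ of $n_0Hn_0^{-1}\cap L$ forms a standard pair $(H',\faq)$ in $L$. Moreover, no non-zero element of $\fn_\ga$ or of $\bar\fn_\ga$ annihilates $\fh'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n_0$ be given by Proposition \ref{p:adapted}(c). As $\ga|_{\faq}\ne0$, it lies in $N_R$. So $H^*=n_0Hn_0^{-1}$ yields the same group $H_R$ as $H$. Note that $\exp\fah\subseteq H_RM$.

{\em The case $\ga|_{\fah}\ne0$.} The algebra $\fh_R$ is normalized by $\fah$, hence graded: $\fh_R=\fu_-\oplus\fs_0\oplus\fu_+$. By Lemma \ref{l:cartan} one of $\fu_\pm$ is zero. We assume $\fu_-=0$ and prove that $\fu_+=\fn_\ga$, which gives (I). The other assumption gives (II) in the same way.

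If $\fu_+\neq\fn_\ga$, there is $\zeta\in\partial X_1$ outside $\{\xi\}\cup\xi'\exp\fu_+$. An element $U\in\fh_R$ with $B(Z,U)\ne0$ is conjugate into $\fs_0$ under $\exp\fu_+$. It fixes only $\xi$ and one point of $\xi'\exp\fu_+$. Thus the isotropy algebra of $\zeta$ in $\fh_R$ annihilates $Z$ as well as $Y$, and hence $Y_0$. This means that $Y_0$ belongs to the space $\faq$ attached to $H^*$ and the minimal parabolic subgroup $P_\zeta\subseteq R$ fixing $\zeta$.

By Proposition \ref{p:adapted}(a), an $R$-conjugate of $Y_0$ annihilates $\fh^*$. The functional $B(Y_0,\cdot)$ on $\Lie(R)$ is $R$-invariant, so $Y_0$ annihilates $\fh^*\cap\Lie(R)$. It follows that $Y_0\in\faq$, hence $Z\in\faq$. This contradicts $\ga|_{\fah}\ne0$.

{\em The case $\ga|_{\fah}=0$.} Now $Z\in\faq$. We first show that $(H',\faq)$ is a standard pair. By Lemma \ref{l:cent}(b) we may write $on_0=o\exp(v_0)h$, with $v_0\in\fb$ and $h$ in the connected centralizer of $\faq$ in $H$. On the centralizer of $\faq$ in $G$, the map $\HPq$ is a homomorphism vanishing at $n_0$ and $h$. Hence $v_0\perp\faq$. The isometry $x\mapsto xn_0h^{-1}$ carries $H^*$-orbits to $H$-orbits, and $o\exp v$ to $o\exp(v_0+v)$ for $v\in\faq$.

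Choose $v\in\faq$ such that the stabilizer of $v_0+v$ in $W$ fixes $\faq$ pointwise, and put $y=o\exp(v_0+v)$. By Lemma \ref{l:base} and (P2), $H(y)$ centralizes $\faq$. By (P1), so does $\nu_y$. Hence so does the normal space of $xH^*$ at $x=o\exp v$.

Let $V\in\fl\cap\fp_x$ annihilate $\fh'$, and let $Y_1$ be generic in $\faq\cap\ker\ga$. Then $\fl$ and $\fh'$ are the zero weight spaces of $\fah$ in $\fg_{Y_1}$ and $\fh^*_{Y_1}$. So $V$ annihilates $\fh^*_{Y_1}$, and by Lemma \ref{l:cent}(c) it annihilates $\fh^*$. By the above $V$ centralizes $\faq$, so $V\in\fa$, and then $V\in\faq$. By (\ref{e:normal}), $o\exp\faq$ is a section for $H'$. Moreover, if $u\in\faq$ and $o\exp u\in oH'$, then $v_0+u\in Wv_0$. Comparing lengths we find $u=0$. Thus $(H',\faq)$ is standard.

Let $\fe$ be the annihilator of $\fh'$ in $\fn_\ga$. We show that $\fe\ne0$ implies (I). Together with the analogous statement for $\bar\fn_\ga$ this will finish the proof. Put $\fs=\fh'\cap(\fm+\fa+\fn_\ga)$; it is contained in $\fm+\fah+\fn_\ga$. Each $Z'\in Z+\fe$ is hyperbolic and annihilates $\fh'$. Lemma \ref{l:cent}(a) gives $\fe\subseteq[Z',\fh']$, and hence $\fe=[Z',\fs]$. So the connected group with Lie algebra $\fs$ has only open orbits in $Z+\fe$, and is transitive.

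If $\fe\ne0$, the image of this group in ${\rm GL}(\fl)$ is therefore not relatively compact. All elements of $\ad_\fl(\fs)$ have imaginary eigenvalues, so they cannot all be semisimple. Thus some element of $\fs$ has a non-zero nilpotent part $V\in\fn_\ga$, and $V$ normalizes $\fh'$. Lemma \ref{l:cartan}, applied to $\fh'+\R V$, shows that $\fh'=\fs$. Hence $\fe=\fn_\ga$, and $H'$ is transitive on $\Ad(N_\ga)Z$. This yields $N_\ga\subseteq H'\exp(\fah)M\subseteq H_RM$.
\end{proof}

In case (III), $\lambda$ is right $H'$-invariant, since $Y_0\in\faq$. Furthermore, $h\in H'$ and $n_0^{-1}hn_0\in H$ act in the same way on right $N_R$-invariant functions. The orbits $\xi H'$ and $\xi'H'$ are open, by the last condition in (III). We also have:
\begin{equation}\label{e:drift}
\text{if $\zeta\notin\xi H'\cup\xi'H'$, some element of $\fh'$ fixes $\zeta$ and moves the horospheres at $\zeta$.}
\end{equation}
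Indeed, otherwise Proposition \ref{p:adapted}(a), applied in $L$, gives a geodesic ending at $\zeta$ whose generator is conjugate to $Z$ and annihilates $\fh'$. By (\ref{e:move}) this generator is $H'$-conjugate to $\pm Z$, so $\zeta\in\xi H'\cup\xi'H'$.

We say that a function $f$ on $G$ {\em drifts} if $H$ has a one-parameter subgroup $(h_s)$ with $f(gh_s)=f(g)+s$ for all $g$ and $s$. For example, $F^P_{Y'}$ drifts if $Y'\in\fa\setminus\faq$.

\begin{prop}\label{p:translates}
There are a closed set $C\subseteq N_\ga$ and a smooth map $m:N_\ga\setminus C\to\R\setminus\{0\}$ with the following properties. Here $F^*$ stands for one of $F'$ and $F''$.
\begin{enumerate}[\rm(a)]
\item If $n\in C$, then $g\mapsto F'(gn)$ either drifts or equals $g\mapsto F^*(gh)$ for some $h\in H$.
\item Over each of the two half-lines, $m$ is a trivial fibre bundle, possibly empty.
\item For each smooth curve $n(\mu)$ in $N_\ga\setminus C$ there is a smooth curve $h(\mu)$ in $H$ with
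$$F'(gn(\mu))=F^*(gh(\mu))+\kappa\, m(n(\mu))\qquad(g\in G).$$
\end{enumerate}
\end{prop}

\begin{proof}
We shall use that a smooth curve in an orbit of a Lie group lifts to the group. In case (I) we take $C=N_\ga$.

In case (II), write $n\ne e$ as $n=\bar nwp'$ by the Bruhat decomposition of $L$. Here $\bar n\in\bar N_\ga$, $p'\in P'\cap L$, and $w\in K\cap L$ represents $s_\ga$. Then $\beta'(gn)=\beta(g\bar n)+m(n)$ with $m(n)=\beta'(p')$. It follows that $m(a_sna_{-s})=m(n)+2s$, so $m$ is a trivial bundle over $\R$. We take $C=\{e\}\cup m^{-1}(0)$. Assertions (a) and (c) hold because $\bar n\in(H\cap R)MN_R$.

In case (III), put $m(n)=\inf_{h\in H'}\beta'(hn)$. The Busemann function $\beta'(\,\cdot\,n)$ is centred at $\xi'n^{-1}$. Let $\cO$ be the open set of all $n$ for which this centre lies in $\xi H'\cup\xi'H'$. If $n\notin\cO$, then $F'(\,\cdot\,n)$ drifts and $m(n)=-\infty$, by (\ref{e:drift}). By Lemma \ref{l:dom}(b), both $\beta$ and $\beta'$ have minimum $0$ on $H'$. So for $n\in\cO$,
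$$\beta'(gn)=\beta^*(gh)+m(n)\qquad(g\in G),$$
where $\beta^*\in\{\beta,\beta'\}$ and $h\in H'$ can locally be chosen smoothly in $n$. In particular $m$ is smooth on $\cO$.

By upper semicontinuity, $m$ tends to $-\infty$ at the boundary of $\cO$. If $n\to\infty$ in $N_\ga$, the centre tends to $\xi$. We may then take $\beta^*=\beta$ and $h\to e$, and find $m(n)=\beta'(n)-\beta(h)\to\infty$. Thus $m:\cO\to\R$ is proper.

Let $n$ be a critical point of $m$, and let $h_0\in H'$ realize the infimum $m(n)$. The function $\beta'(h_0\,\cdot\,)$ on $\cO$ majorizes $m$ with equality at $n$, so it is critical at $n$. By Lemma \ref{l:min}, $h_0n$ projects into $o\exp\R Z$. Since $h\mapsto\beta'(hn)$ is critical at $h_0$, (\ref{e:der}) shows that $\Ad(n)Z$ annihilates $\fh'$. So does $\Ad(n)Z-Z\in\fn_\ga$. Hence $n=e$ and $m(n)=0$.

We take $C=(N_\ga\setminus\cO)\cup m^{-1}(0)$. Then (b) follows from Ehresmann's fibration theorem.
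\end{proof}

\section{The first inclusion}\label{s:incl}

\begin{prop}\label{p:incl}
Let $P$ be adapted and $v\in\fb$. If $Y\in\faq$ is non-negative on $\Gamma(P)$, then
$$F_Y^P\ge\min_{w\in W}\inp Y{wv}\quad\text{on }\exp(v)H.$$
\end{prop}

\begin{proof}
We use induction on $l(P,Y)$, starting from Lemma \ref{l:dom}(b). Let $\ga$ be simple with $\ga(Y)<0$, and use the notation of Section \ref{s:rankone}. The hypothesis says that the Hessian of $F|_H$ at $e$ is positive semidefinite. Since $F'\ge F$ with equality at $e$, the same holds for $F'$. By Corollary \ref{c:adapted} and induction, $F'$ satisfies the asserted estimate. It remains to find, for given $g\in G$, an element $h\in H$ with $F'(gh)\le F(g)$.

In case (I) this follows from Lemma \ref{l:min}.

Case (II) cannot occur. For $0\ne U\in\fg_{-\ga}$ it would give a smooth curve $h(t)$ in $H$, starting at $e$, with $F(h(t))=F(\exp tU)=\frac12\ga(Y)|U|^2t^2+O(t^3)$. This contradicts the hypothesis.

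In case (III) we have $F=-\kappa\beta\le0$ on $H'$. So the Hessian of $\beta|_{H'}$ at $e$ vanishes. By (\ref{e:der}), $B([Z,U],E_\fk V)=0$ for $U,V\in\fh'$. As also $B([Z,U],V)=0$, the element $[Z,E_\fn V]$ of $\fn_\ga$ annihilates $\fh'$, and is therefore zero. Thus $\fh'\subseteq\fk+\fah$, and $H'$ fixes the origin of $X_1$. By (\ref{e:drift}) the connected space $\partial X_1$ is the union of the open orbits $\xi H'$ and $\xi'H'$, so $H'$ is transitive on it. Let $r$ be the distance from the origin to the image of $g$ in $X_1$. Choose $h\in H'$ moving this image onto the ray from the origin to $\xi'$. Then $\beta'(gh)=-r\le-\beta(g)$, hence $F'(gh)\le F(g)$.
\end{proof}

\section{Reduction by a scaling argument}\label{s:scaling}

Let $H_c^*$ denote compactly supported sheaf cohomology with coefficients in $\mathbb Z/2$, on locally compact Hausdorff spaces. We call a space {\em null} if its $H_c^*$ vanishes. We use the following properties, see \cite[Chs.~II, III]{KS}. An open subset and its complement give a long exact sequence. The cohomology of an increasing union of open sets is the direct limit of their cohomologies. If all fibres of a continuous map are null, then so is its domain.

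A half-open interval is null. So is the complement in $\R^d$ of an open subset homeomorphic to $\R^d$. On the other hand, a non-empty real analytic set is never null, since it carries a fundamental class modulo $2$ in Borel--Moore homology \cite{BH}.

Let $E$ be a space with a continuous function $t:E\to\R_{>0}$. We call $E$ {\em stable} if $t^{-1}([t_0,t_1))$ and $t^{-1}((t_0,t_1])$ are null whenever $0<t_0<t_1<\infty$. A product $\R_{>0}\times E_0$ is stable. The above properties give four rules.
\begin{enumerate}[(S1)]
\item Let $E'\subseteq E$ be open. If two of $E$, $E'$ and $E\setminus E'$ are stable, so is the third.
\item If all fibres of some continuous map on $E$ are stable, then $E$ is stable.
\item Let $E'\subseteq E\times\R^d$ be open, with all fibres over $E$ homeomorphic to $\R^d$. Then $E'$ is stable if and only if $E$ is.
\item If $E$ is stable, then all fibres of $t$ have isomorphic cohomology.
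\end{enumerate}
For (S3), note that the complement of $E'$ has null fibres over $E$, and that multiplying by $\R^d$ only shifts degrees. For (S4), compare the fibres over $t_0$ and $t_1$ with $t^{-1}([t_0,t_1])$.

We fix $v\in\fb$. For a continuous function $f$ on $G$ and $c\in\R$ we put
$$E(f,c)=\{(t,h)\in\R_{>0}\times H: f(\exp(tv)h)<tc\}.$$

\begin{lemma}\label{l:stable}
If $P$ is adapted, $Y\in\fa$ and $c\in\R$, then $E(F^P_Y,c)$ is stable.
\end{lemma}

\begin{proof}
Suppose first that $f$ drifts, and let $E_0$ be the set where $f(\exp(tv)h)=tc$. The flow $(h_s)$ identifies $\R_{>0}\times H$ with $E_0\times\R$, and $E(f,c)$ with $E_0\times\R_{<0}$. So $E(f,c)$ is stable. This settles the case $Y\notin\faq$. The case $Y=0$ is trivial. For the remaining $Y$ we use induction on $l(P,Y)$.

Let $Y\in\faq$ be dominant; we may assume $|Y|=1$. Fix $J=[t_0,t_1]$, and put
$$E_{j,\epsilon}=\{(t,h)\in J\times H: d(o\exp(tv)h,\,o\exp(-jY))<j+tc-\epsilon\}.$$
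For all small $\epsilon>0$ we have $tc-\epsilon\ne t\inp Y{wv}$ for all $t\in J$ and $w\in W$. Moreover, $|twv+jY|-j$ tends to $t\inp Y{wv}$ uniformly on $J$. By Lemma \ref{l:dom}(a), for large $j$ and all $t\in J$ the number $j+tc-\epsilon$ is a regular value of the distance, as a function of $h$. This function is proper, so $E_{j,\epsilon}$ is a trivial bundle over $J$, by Ehresmann's theorem for manifolds with boundary. Its parts over $[t_0,t_1)$ and $(t_0,t_1]$ are therefore null. Taking the increasing unions for $j\to\infty$ and then for $\epsilon\downarrow0$, we see from (\ref{e:bus}) that $E(F_Y,c)$ is stable.

Now let $Y\in\faq$, and let $\ga$ be simple with $\ga(Y)<0$. In the notation of Section \ref{s:rankone}, the spaces $E(F',c')$ and $E(F'',c')$ are stable for all $c'$, by induction or by the first paragraph. By Lemma \ref{l:min} and (S3), it suffices to prove that
$$\widetilde E=\{(t,h,n)\in\R_{>0}\times H\times N_\ga: F'(\exp(tv)hn)<tc\}$$
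is stable. We use Proposition \ref{p:translates}. By (S1) we may treat the parts of $\widetilde E$ over $C$, over $\{m>0\}$ and over $\{m<0\}$ separately.

The fibre over $n\in C$ is $E(F'(\,\cdot\,n),c)$, which is stable by Proposition \ref{p:translates}(a). So the first part is stable, by (S2).

Write $\{m>0\}\simeq D\times\R_{>0}$, with $m$ as the second coordinate. By Proposition \ref{p:translates}(c), the substitution $h\mapsto hh(\mu)$ identifies the fibre of the second part over a point of $D$ with
$$\{(t,h,\mu):\ \mu>0,\ F^*(\exp(tv)h)+\kappa\mu<tc\}.$$
On this space consider the function $\mu/t$. Its fibre over $r>0$ is $E(F^*,c-\kappa r)$, which is stable. Two applications of (S2) show that the second part is stable. The third part is treated in the same way.
\end{proof}

\begin{prop}\label{p:scaling}
If $P$ is adapted, $v\in\fb$ and $t>0$, then
$$\HPq(\exp(tv)H)=t\,\HPq(\exp(v)H).$$
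\end{prop}

\begin{proof}
For $\eta\in\faq$ let $E_\eta=\{(t,h)\in\R_{>0}\times H:\HPq(\exp(tv)h)=t\eta\}$. The space
$$\{(t,h,Y)\in\R_{>0}\times H\times\faq:\ \inp Y{\HPq(\exp(tv)h)-t\eta}<0\}$$
has fibre $E(F_Y,\inp Y\eta)$ over $Y$. By Lemma \ref{l:stable} and (S2) it is stable. Its fibre over $(t,h)$ is empty if $(t,h)\in E_\eta$, and is an open half-space otherwise. By (S3) the complement of $E_\eta$ is stable, and by (S1) so is $E_\eta$. The fibres of $t$ on $E_\eta$ are real analytic sets. By (S4) they are either all empty or all non-empty.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{lemma}\label{l:local}
Let $P$ be adapted, $v\in\nu_o$, $U\in\fh$, and $\eta=\prq v+\frac12Q_P(U)$. Then $t\eta\in\HPq(\exp(tv)H)$ for all sufficiently small $t>0$.
\end{lemma}

\begin{proof}
We use induction on $\dim G$. For $s\ne0$ define $\Phi_s:(K\cap H)\times\fh\to\faq$ by
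$$\Phi_s(k,V)=s^{-2}\,\HPq\big(\exp(s^2\Ad(k)v)\exp(sV)\big).$$
Its image lies in $s^{-2}\HPq(\exp(s^2v)H)$. By (\ref{e:der}) this family extends smoothly to $s=0$, with
$$\Phi_0(k,V)=\prq\Ad(k)v+\tfrac12Q_P(V).$$
Let $\fc\subseteq\faq$ be the orthocomplement of the image of $d\Phi_0(e,U)$.

Suppose that $\fc$ is central in $\fg$. For $Y\in\fc$ the function $F_Y$ is then a homomorphism vanishing on $H$. So all $\Phi_s$ map into the affine space $\eta+\fc^\perp$, and $\Phi_0$ is a submersion into this space at $(e,U)$. By the implicit function theorem, $\eta$ is a value of $\Phi_s$ for small $s$.

Otherwise, choose a non-central $Y\in\fc$. Differentiating in $k$, we see that $Y$ is normal to the orbit $\Ad(K\cap H)v$ at $v$. By (P2), $[Y,v]=0$. By Lemma \ref{l:cone} we may also differentiate in the direction of each component $U_\ell$, and obtain $\inp Y{Q_P(U_\ell)}=0$. So $Q_P(U_\ell)=0$ unless $\ell\perp Y$. For $\ell\perp Y$, the component $U_\ell$ is the projection of an element of $\fh_Y$. Hence $Q_P(U)\in\Gamma(P\cap G_Y)$. By Corollary \ref{c:adapted} the induction hypothesis applies to $G_Y$, and gives $t\eta\in\HPq(\exp(tv)H_Y)$ for small $t$.
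\end{proof}

\begin{proof}[Proof of the Main Theorem]
The first two assertions are contained in Proposition \ref{p:adapted}(b) and Lemma \ref{l:cone}. Put $v=\log a$ and $\Omega=\prq\conv(Wv)+\Gamma(P)$. This is a convex polyhedron. It is the intersection of the half-spaces $\inp Y\cdot\ge\min_w\inp Y{wv}$, where $Y\in\faq$ is non-negative on $\Gamma(P)$. By Proposition \ref{p:incl} it contains $\HPq(aH)$.

Conversely, let $\eta\in\Omega$. By (P2) we can write $\eta=\prq\Ad(k)v+\frac12Q_P(U)$ with $k\in K\cap H$ and $U\in\fh$. Lemma \ref{l:local} gives $t\eta\in\HPq(\exp(tv)H)$ for small $t>0$. By Proposition \ref{p:scaling}, $\eta\in\HPq(aH)$.

The final assertion follows from Lemma \ref{l:base} and Remark \ref{r:red}.
\end{proof}

\section{Proof of the converse theorem}\label{s:converse}

We now assume that all sets $\HP(gHg')$ are convex polyhedra, and prove that $H$ is hyperpolar. The assumption is independent of $P$ and invariant under conjugation of $H$.

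\subsection{Reductive subgroups}

Assume (a). We may suppose that $\theta\fh=\fh$, so that $\fg=\fh\oplus\fq$, and that $\nu:=\nu_o\neq0$. Choose $Z\in\nu$ on a principal $(K\cap H)$-orbit such that $\dim\fg_Z$ and $\dim\fh_Z$ are minimal. Let $C$ be the full centralizer of $Z$ in $H$. Let $\fn_\pm$ be the sums of the positive and negative eigenspaces of $\ad\,Z$, and let $D$ be the restriction of $\ad\,Z$ to $\fn_+\oplus\fn_-=[Z,\fg]$. Put $\fe_\pm=\fq\cap\fn_\pm$.

\medskip\noindent{\em Step 1: linear algebra.}
For $U\in\fh$ we have $\inp{[Z,U]}U=-B(Z,[U,\theta U])=0$. Therefore
\begin{equation}\label{e:par}
\fh\cap(\fg_Z+\fn_\pm)=\fh_Z.
\end{equation}
Put $d=\dim\fn_+$ and $k=\dim\fh/\fh_Z$. Then $\dim\fe_\pm=d-k$ and $\dim(\fq\cap[Z,\fg])=2d-k$. The form $B(D^{-1}\cdot,\cdot)$ is non-degenerate on $\fe_+\oplus\fe_-$, because $\fe_-=\theta\fe_+$, and it pairs this space trivially with $[Z,\fh]$. Hence
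\begin{equation}\label{e:dec}
\fq\cap[Z,\fg]=[Z,\fh]\oplus\fe_+\oplus\fe_-.
\end{equation}

Let $V\in\nu$. The ranks of $\ad(Z+tV)$ on $\fg$ and on $\fh$ are maximal at $t=0$, so $[V,\fg_Z]\subseteq[Z,\fg]$ and $[V,\fh_Z]\subseteq[Z,\fh]$. As the orbit of $Z$ is principal, $K\cap C$ fixes $V$ modulo $[Z,\fh]$. Taking $V=E-\theta E$ with $E\in\fe_+$, we see from (\ref{e:dec}) that $C$ acts trivially on $\fe_\pm$. We also see that the orthogonal projection $\fb$ of $\nu$ to $\fg_Z$ is central in $\fg_Z$. Note that
$$\fp\cap\fg_Z=\fb\oplus(\fp\cap\fh_Z).$$
We choose $P$ such that $Z\in\fa$ is dominant. Then $\fa=\fb\oplus(\fa\cap\fh)$.

\medskip\noindent{\em Step 2: the use of polyhedrality.}
Call $g\in G$ admissible if it centralizes $C$ and $\Ad(g)Z\in\fq$. We claim that
\begin{equation}\label{e:adm}
\Ad(g)\fb\subseteq\fq\quad\text{for all admissible $g$ close to $e$.}
\end{equation}
For $Y\in\fb$ the function $F_Y$ is right $C$-invariant. So for $g$ centralizing $C$ we may define $f_g$ on $H/C$ by $f_g(hC)=F_Z(\exp(-Z)g^{-1}hg)$.

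The function $F_Z$ is convex on $X$. Its restriction to the totally geodesic orbit $oH$ is critical at $o$. By (\ref{e:der}) its second derivative is positive in each direction of $\fh\cap\fp$ outside $\fh_Z$. So $F_Z\ge0$ on $H$, with equality exactly on $(K\cap H)C$. Since $F_Z$ is $|Z|$-Lipschitz,
$$f_e(hC)\ge F_Z(h)-|Z|^2\ge-|Z|^2.$$
The gradient of $F_Z$ at $o$ is $Z$, so equality holds throughout only for $h\in C$. By (\ref{e:der}), the Hessian of $f_e$ at $eC$ exceeds that of $F_Z|_H$ by
$$\sum_{\ga\in\gS(P)}\ga(Z)(e^{2\ga(Z)}-1)|U_{-\ga}|^2.$$
By (\ref{e:par}) it is positive definite on $\fh/\fh_Z$.

Next, $H=(K\cap H)\exp(\fu)C$, where $\fu$ is the orthocomplement of $\fh_Z\cap\fp$ in $\fh\cap\fp$. For $g$ near $e$, the values $F_Z(\exp(U)g)$ on the unit sphere of $\fu$ exceed $F_Z(g)$ by a fixed positive amount. By convexity, $F_Z(hg)$ tends to infinity on $H/C$, uniformly in such $g$. The same is true of $f_g$, which differs from it by a bounded amount. Consequently, for $g$ near $e$, the function $f_g$ attains its minimum only at its unique critical point near $eC$. For admissible $g$ this point is $eC$, by (\ref{e:der}).

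Thus the face of the polyhedron $\HP(\exp(-Z)g^{-1}Hg)$ on which $\inp Z\cdot$ is minimal equals $\HP(\exp(-Z)C)$. Each $Y\in\fb$ is constant on this face. As the set is a polyhedron, $\inp{Z+\epsilon Y}\cdot$ is also minimal on this face for small $\epsilon$. By (\ref{e:der}), $\Ad(g)(Z+\epsilon Y)\in\fq$. This proves (\ref{e:adm}).

In particular $\fb\subseteq\nu$. If $\fe_+=0$, then (\ref{e:dec}) shows that $\fb$ is the normal space in $\nu$ of the $(K\cap H)$-orbit of $Z$. It then meets all orbits in $\nu$, and (\ref{e:normal}) gives (\ref{e:KBH}). It remains to derive a contradiction from $\fe_+\neq0$.

\medskip\noindent{\em Step 3: an invariance property.}
Let $g$ be admissible and close to $e$, and put $\fh^g=\Ad(g)^{-1}\fh$ and $\fq^g=\Ad(g)^{-1}\fq$. We claim that
\begin{equation}\label{e:inv}
\fq^g\cap[Z,\fg]\ \text{ is invariant under }\ \ad(Y)D^{-1}\ \text{ for all }Y\in\fb.
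\end{equation}
Since $\fh^g\supseteq\fh_Z$, the equality (\ref{e:par}) persists for $\fh^g$. So all spaces in (\ref{e:dec}) keep their dimensions and vary continuously, and (\ref{e:dec}) persists. As $\fg$ is a semisimple $C$-module, $C$ still acts trivially on $\fq^g\cap\fn_\pm$.

The operator in (\ref{e:inv}) maps $[Z,\fh^g]$ to $[Y,\fh^g]$, which lies in $\fq^g$ by (\ref{e:adm}). For $E\in\fq^g\cap\fn_\pm$ there is a unique $n_t\in\exp\fn_\pm$ with $\Ad(n_t)Z=Z+tE$, and $gn_t$ is admissible. Hence $\Ad(n_t)Y\in\fq^g$ for small $t$. Differentiating at $t=0$ gives $\ad(Y)D^{-1}E\in\fq^g$. This proves (\ref{e:inv}).

Define $\fg(\ell)$ as in Section \ref{s:cone}, with $\fb$ in place of $\faq$. These spaces are the joint eigenspaces of the operators $\ad(Y)D^{-1}$. So $\fq\cap[Z,\fg]$ and $\fe_+$ are the sums of their intersections with the $\fg(\ell)$. Choose $0\ne E\in\fe_+\cap\fg(\ell)$. As $E$ commutes with $\fa\cap\fh$, we have $E=E_1+E_2\in\fg_\gamma+\fg_{2\gamma}$ for an indivisible root $\gamma$ with $T_\gamma\in\fb$. Let $T=T_\gamma/|T_\gamma|^2$, and let $Y_0$ be generic in $\fb\cap\ker\gamma$.

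\medskip\noindent{\em Step 4: if a root $\ga$ is neither proportional nor orthogonal to $\gamma$, then $\fg_\ga\subseteq\fq$.}
We first show that $\ga(Y_0)\ne0$. Otherwise $\fg_\ga\subseteq\fg(\ell)$, and $\mu=\ga|_{\fa\cap\fh}$ is non-zero. Let a superscript $\mu$ indicate the weight space of $\fa\cap\fh$. For $U\in\fg_Z^\mu$ the element $U-\theta U$ is orthogonal to $\fb$, so it lies in $\fh$, and then so does $U$. Thus $\fq^\mu\subseteq[Z,\fg]$, and (\ref{e:dec}) gives $D^{-1}\fq^\mu\subseteq\fh^\mu$. It follows that $\ad(E)D^{-1}$ maps $\fv=\fq^\mu\cap\fg(\ell)$ into itself. It raises degrees for $\ad\,T$, so it is nilpotent on $\fv$.

On the other hand, $\fv\cap\fn_+\subseteq\fe_+^\mu=0$. So the lowest component of a non-zero element of $\fv$ has negative degree. By the representation theory of $\mathfrak{sl}_2$, the lowest non-zero component of $E$ acts injectively in negative degrees. Thus our operator is injective on $\fv$, and $\fv=0$. But then $\fg_\ga$ is orthogonal to $\fq$. So $\fg_\ga\subseteq\fh$ and $\fg_\ga=[Z,\fg_\ga]\subseteq\fq$, which is absurd.

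Now put $\fg^1=[Y_0,\fg]$ and $\fq^1=\fq\cap\fg^1$, and let $S$ be the inverse of $\ad\,Y_0$ on $\fg^1$. The elements $n_t$ attached to $E$ fix $Y_0$. By (\ref{e:inv}) with $g=n_t$, the space $\fq^1$ is invariant under $S\,\ad(Z+tE)$ for small $t$, hence under $S\,\ad E$. It is also invariant under $S\,\ad T$. For a polynomial $p$,
$$[S\,\ad T,\ p(S)\,\ad E_j]=j\,Sp(S)\,\ad E_j\qquad(j=1,2).$$
So the commutator with $S\,\ad T$ is an invertible map on the span of the operators $p(S)\,\ad E_j$, and its inverse is a polynomial in this map. Applying the inverse to $S\,\ad E$, we find that $\fq^1$ is invariant under $E'=E_1+\frac12E_2$.

Being $\theta$-stable, $\fq^1$ is invariant under the algebra generated by $E'$ and $\theta E'$. This algebra contains $T$. Indeed, its orbit through $o$ is totally geodesic and contains the curve $o\exp tE'$, which converges to an end of $o\exp\R T$ in the rank one space belonging to $\gamma$.

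Hence $\ad\,T$ preserves the orthocomplement $\fh^1$ of $\fq^1$ in $\fg^1$, which is the projection of $\fh$ to $\fg^1$. But $[T,\fh]\subseteq\fq\cap[Z,\fg]$, and projecting gives $[T,\fh^1]\subseteq\fq^1$. So $[T,\fh^1]=0$, and $\fg_\ga\subseteq[T,\fg^1]\subseteq\fq^1$.

\medskip\noindent{\em Step 5: conclusion.}
A root $\ga$ as in Step 4 does not vanish on $\fb$, hence not on $Z$. So one of $\fg_{\pm\ga}$ lies in $\fe_+$, and Step 4 applies again to its elements. The root system is irreducible of rank at least two, so in this way all root spaces are found to lie in $\fq$. Then $\fe_\pm=\fn_\pm$ and $k=0$. Thus $\fh=\fh_Z$ centralizes $\fn_\pm$, which generate $\fg$. This contradicts $\fh\neq0$. \qed

\subsection{Real spherical subgroups}

Assume (b), and choose $P$ with $HP$ open. We first show that the elements $Y\in\faq$ for which $F_Y$ is bounded below on $H$ span $\faq$.

The space $\faq$ is spanned by elements $Y$ such that $e^{F_Y}|_P$ extends to a real algebraic character $\chi$ of ${\bf P}$ trivial on ${\bf P}\cap{\bf H}$. For such $Y$, the formula $\varphi(hp)=\chi(p)$ defines a rational function on ${\bf H}\backslash{\bf G}$. We write it as a quotient of eigenfunctions in the usual way. By quasi-affinity, the real regular functions $f$ with $f\varphi$ regular form a non-zero locally finite $P$-module. It has a non-zero finite dimensional submodule on which $N$ acts trivially and $A$ by a character. Let $f_1$ be the sum of the squares of a basis which is orthonormal for an $M$-invariant inner product, and put $f_2=f_1\varphi$. After normalization,
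$$f_i(hp)=e^{F_{Y_i}(p)}\qquad(h\in H,\ p\in P),$$
with $Y_i\in\faq$ and $Y=Y_2-Y_1$. If $h=kan\in H$, then $e^{-F_{Y_i}(h)}=f_i(k)$, which is bounded. This proves the claim.

The polyhedron $\HPq(H)$ therefore contains no line, and so has a vertex $\HPq(h_0)$. Write $h_0=kan$. For all $Y$ in a non-empty open subset of $\faq$, the function $F_Y|_H$ is minimal at $h_0$. By (\ref{e:der}), $\Ad(n)^{-1}\faq\subseteq\fq$. Replacing $H$ by $nHn^{-1}$, we may assume that $\faq\subseteq\fq$.

We finish by degenerating $\fh$ as in \cite{KKSS}. Let $v\in\fa$ be negative on $\gS(P)$, and let $\fh_\infty$ be the limit of $e^{t\,\ad v}\fh$ in the Grassmannian as $t\to\infty$. Since $\fh+\Lie(P)=\fg$, we have $\theta\fn\subseteq\fh_\infty$. Also $\fah\subseteq\fh_\infty+\fm$. Hence $\fk+\faq+e^{t\,\ad v}\fh=\fg$ for large $t$. This means that $\nu_x=\faq$ at $x=o\exp tv$. By (\ref{e:normal}), $H$ is hyperpolar. \qed

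\appendix
\section{The symmetric and the horospherical case}\label{a:cases}

Let $\sigma$ be an involution commuting with $\theta$ and preserving $B$, and let $H$ be the identity component of $G^\sigma$. Then $\fq$ is the $-1$ eigenspace of $\sigma$. If $\fb$ is maximal abelian in $\fp\cap\fq$, then $(H,\fb)$ is a standard pair by \cite{Mos}. The essentially connected groups of \cite{BB} have the same orbits in $X$ and the same group $W$ as $H$. The parabolic subgroups considered there are those with $\fb\subseteq\fa$. They are adapted, with $\faq=\fb$.

For $U\in\fh$ we have $U_{\sigma\ga}=\sigma U_\ga$. If $\ga$ and $\sigma\ga$ are both positive, their terms in $Q_P(U)$ cancel. The other positive roots form the set $\gS(P,\sigma\theta)$ of \cite{BB}. Averaging the terms of $\ga$ and $\sigma\theta\ga$, we find
$$Q_P(U)=\frac12\sum_{\ga\in\gS(P,\sigma\theta)}|U_{-\ga}-\theta U_\ga|^2\;\prq T_\ga.$$
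The coefficients of different pairs $\{\ga,\sigma\theta\ga\}$ vary independently. The coefficient of $\ga$ vanishes for all $U\in\fh$ precisely when $\sigma\theta$ is the identity on $\fg_\ga$. So $\Gamma(P)$ is the cone of \cite{BB}.

Next let $\fb$ be any subspace of $\fa$, let $\fb^\perp$ be its orthocomplement in $\fa$, and let $H=\exp(\fb^\perp)\,\theta N$. Then $(H,\fb)$ is standard, $W$ is trivial, and $P$ is adapted with $\faq=\fb$. The Main Theorem gives
$$\HPq(aH)=\log a+\sum_{\ga\in\gS(P)}\R_{\ge0}\,\prq T_\ga.$$
Take $G={\rm SL}(2,\R)\times{\rm SL}(2,\R)$ with $\fb$ antidiagonal. On $H/H\cap P\simeq\R^2$ the map $\HPq$ is a multiple of $\log(1+x^2)-\log(1+y^2)$. It is not proper, and its image is a line.

\end{document}
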